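# A short proof of the interlacement limit for a stopped random walk on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai and Sun proved that simple random walk on $\mathbb Z^d$, $d\ge3$, stopped on leaving a box of side of order $N^{d/2}$ and projected to the $N$-torus, converges locally to random interlacements at a random level. We give a short proof by applying optional stopping to one explicit harmonic function. The method also gives an error bound, describes the limit near the starting point, and extends to several distant sets and to general domains.

## 1. Introduction

Let $d\ge 3$. Let $X$ be continuous-time simple random walk on $\mathbb Z^d$ with jump rate $1$, with law $P_x$ when started at $x$. For $S\subset\mathbb Z^d$ put
$$H_S=\inf\{t\ge0:X_t\in S\},\qquad T_S=\inf\{t\ge0:X_t\notin S\}.$$
Write $D_r=(-r,r)^d\cap\mathbb Z^d$ and $T_r=T_{D_r}$. Let $B_r$ be the set of lattice points of Euclidean norm less than $r$. Let $\sigma$ be the exit time from $(-1,1)^d$ of standard Brownian motion started at $0$. The capacity $\operatorname{Cap}$ is defined in Section 2.

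**Theorem 1** (Járai and Sun [4, Theorem 1.1]). *Let $A,R>0$, let $L=L(N)$ be positive integers with $L^2\sim AN^d$, and let $g(N)\to\infty$. Then, as $N\to\infty$,*
$$P_0\big[H_{x+K+N\mathbb Z^d}\ge T_L\big]=\mathbb E\big[e^{-dA\sigma\operatorname{Cap}(K)}\big]+o(1),$$
*uniformly over $K\subset B_R$ and over $x\in\mathbb Z^d$ such that $x+B_R+N\mathbb Z^d$ is disjoint from $B_{g(N)}$.*

The event on the left says that the stopped walk, projected to $(\mathbb Z/N\mathbb Z)^d$, avoids $x+K$. The walk in [4] is the lazy discrete-time walk. This makes no difference, because the set of sites visited before leaving $D_L$ has the same law. The assumption in [4] that $N$ divides $L$ is not needed.

The interlacement at level $u$ avoids $K$ with probability $e^{-u\operatorname{Cap}(K)}$ [11]. By inclusion–exclusion, Theorem 1 therefore gives local convergence to an interlacement at the random level $dA\sigma$.

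### Previous work

For a walk on the torus started from the uniform distribution and run for a deterministic time $uN^d$, local convergence is due to Windisch [13]. Teixeira and Windisch [12] and Černý and Teixeira [2] strengthened it to couplings. Sznitman [10] obtained random levels for walks on discrete cylinders. The extra difficulty in Theorem 1 is that $T_L$ depends on the trajectory being observed.

The only earlier proof of Theorem 1 that I know is the original one. It cuts the path into stretches of length $N^\delta$, with $2<\delta<d$, and classifies them as good or bad. It estimates the hitting probability of each stretch conditionally on both endpoints, using the local central limit theorem, Gaussian bounds and Bonferroni inequalities. A separate martingale argument controls the overshoot at the exit time.

### What is new

The proof below needs no decomposition into stretches, no bridge estimates and no mixing on the torus. It uses no result about interlacements or about walks on the torus. Its inputs are the four textbook facts in Section 2, and the whole argument is in Section 3. It proves the following stronger, non-asymptotic statement.

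From now on $|\cdot|$ and $\operatorname{dist}$ refer to the sup norm.

**Theorem 2.** *Let $\eta>0$, and let $N\ge1$ and $L\ge 2N$ be integers. Suppose that $K\subset\mathbb Z^d$ and a translate $Q$ of $\{1,\dots,N\}^d$ satisfy*
$$0\in Q,\qquad K\subset Q,\qquad \operatorname{dist}(K,\mathbb Z^d\setminus Q)\ge\eta N. \tag{1}$$
*Put $\lambda=\operatorname{Cap}(K)/N^d$. Then*
$$P_0\big[H_{K+N\mathbb Z^d}\ge T_L\big]=P_0[H_K=\infty]\;E_0\big[e^{-\lambda T_L}\big]+O(\lambda LN),$$
*where the implied constant depends only on $d$ and $\eta$.*

When $L^2\sim AN^d$, the error is $O(\operatorname{Cap}(K)N^{1-d/2})$. The set $K$ may grow with $N$ and may be close to the origin. Section 4 derives a rate in Theorem 1. It also proves the extensions to several distant sets and to other domains that were proposed in [4, Section 1].

### The idea and its origin

Regard $K+N\mathbb Z^d$ as a periodic array of traps, one in each cell of side $N$. If the traps are replaced by killing at rate $\lambda$, the probability $f$ of exiting alive solves $\Delta f=\lambda f$. In each cell we move the charge $\lambda f$ onto the trap. This turns $f$ into a function that is exactly harmonic off the traps. No charge leaves its cell, so distant cells act only as dipoles. As a result, the new function is nearly $0$ on the traps and nearly $1$ on the boundary.

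For Brownian motion, it is classical that many small traps act as a killing rate given by their capacity per unit volume. See Kac [5], Rauch and Taylor [9], Papanicolaou and Varadhan [8], Cioranescu and Murat [3], and Baxter, Chacon and Jain [1]. Approximating a solution by a sum of capacitary potentials is also a known device in that setting; see, for example, Maz'ya and Movchan [7]. We borrow this viewpoint but use no result from these papers.

## 2. Standard facts

The generator of $X$ is $\Delta v(x)=\frac1{2d}\sum_{y\sim x}(v(y)-v(x))$, where $y\sim x$ means that $y$ is a nearest neighbour of $x$. The Green function is $G(x)=\int_0^\infty P_0[X_t=x]\,dt$. For finitely supported $\mu$ write $G\mu(x)=\sum_yG(x-y)\mu(y)$, so that $\Delta G\mu=-\mu$.

**(F1) Green function bounds.** For all $x$ and all $x'\sim x$,
$$G(x)\le C(1+|x|)^{2-d},\qquad |G(x)-G(x')|\le C(1+|x|)^{1-d}.$$
Both follow from $G(x)=c_d\|x\|_2^{2-d}+O(\|x\|_2^{-d})$ [6, Theorem 4.3.1].

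**(F2) Last-exit formula** [6, Sections 4.6 and 6.5]. Let $K$ be finite. For $y\in K$, let $e_K(y)$ be the probability that the walk from $y$ never visits $K$ from its first jump onwards. Set $e_K=0$ off $K$. By definition $\operatorname{Cap}(K)=\sum_ye_K(y)$. Decomposing at the last visit to $K$ gives
$$h_K(x):=P_x[H_K<\infty]=Ge_K(x).$$
In particular $h_K=1$ on $K$, and $h_K(x)\le C\operatorname{Cap}(K)(1+\operatorname{dist}(x,K))^{2-d}$.

**(F3) Gambler's ruin.** For integers $|j|\le r$, a coordinate of $X$ started at $j$ leaves $(-r,r)$ after mean time $d(r^2-j^2)$.

**(F4) Donsker's theorem.** Under $P_0$, the process $(X_{dL^2t}/L)_{t\ge0}$ converges in law to standard Brownian motion as $L\to\infty$. In particular, $T_L/L^2$ converges in law to $d\sigma$.

## 3. The proof

Assume the hypotheses of Theorem 2. Constants depend only on $d$ and $\eta$. Put
$$H=H_{K+N\mathbb Z^d},\qquad \varepsilon=\lambda LN.$$
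For $z\in N\mathbb Z^d$ let $Q_z=Q+z$ and $K_z=K+z$. The *cells* $Q_z$ partition $\mathbb Z^d$. We first treat domains made of whole cells.

**Lemma 3.** *Let $U$ be a union of cells with $Q\subset U\subset D_{2L}$. Let $f(x)=E_x[e^{-\lambda T_U}]$, and let $\omega$ be the maximum of $|f(x)-f(x')|$ over $x,x'$ in a common cell. Then*
$$P_0[H\ge T_U]=(1-h_K(0))f(0)+O(\varepsilon+\omega).$$

*Proof.* **Step 1: a harmonic function.** We have $0\le f\le1$, and $f=1$ off $U$. Conditioning on the first jump gives $\Delta f=\lambda f$ in $U$. For each cell $Q_z\subset U$, let $a_z$ be the average of $f$ over $Q_z$. Define
$$\mu_z=a_ze_{K_z}-\lambda f\,\mathbf 1_{Q_z},\qquad v=f-\sum_{z:\,Q_z\subset U}G\mu_z .$$
In $U$ we have $\Delta v=\lambda f+\sum_z\mu_z=\sum_za_ze_{K_z}$. Hence $v$ is harmonic in $U\setminus(K+N\mathbb Z^d)$.

Each of the two terms of $\mu_z$ has mass $a_z\lambda N^d$. Therefore
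$$\sum_y\mu_z(y)=0,\qquad \sum_y|\mu_z(y)|\le2\lambda N^d. \tag{2}$$

**Step 2: its values.** For every $x$, (F1) gives $\sum_{y\in Q_z}G(x-y)\le CN^2$, by treating $|x-y|\le N$ and $|x-y|>N$ separately. So by (F2),
$$G\mu_z(x)=a_zh_{K_z}(x)+O(\lambda N^2). \tag{3}$$

Now let $x\in Q_w$ with $w\neq z$, and let $k=|w-z|/N$, a positive integer. We claim that
$$|G\mu_z(x)|\le C\lambda N^2k^{1-d}. \tag{4}$$
For $k=1$ this follows from (3), because (1) and (F2) give $h_{K_z}(x)\le C\lambda N^d(\eta N)^{2-d}$. For $k\ge2$, every point of $Q_z$ is at distance at least $kN/2$ from $x$. Any two points of $Q_z$ are joined within $Q_z$ by at most $dN$ steps. By (F1), the function $G(x-\cdot)$ therefore varies by at most $CN(kN)^{1-d}$ on $Q_z$. Since $\mu_z$ is supported in $Q_z$, (2) gives (4).

Let $\partial U$ be the set of sites outside $U$ with a neighbour in $U$, and let $x\in U\cup\partial U$. Only values $k\le5L/N$ occur, each for at most $Ck^{d-1}$ cells. By (4), the cells not containing $x$ contribute a total of $O(\lambda N^2\cdot L/N)=O(\varepsilon)$ to $v(x)$. If $x\in U$, we apply (3) to its own cell, noting that $\lambda N^2\le\varepsilon$ and $|a_w-f(x)|\le\omega$. This gives
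$$v(x)=\begin{cases}(1-h_{K_w}(x))f(x)+O(\varepsilon+\omega),& x\in Q_w\subset U,\\[2pt] 1+O(\varepsilon),& x\in\partial U.\end{cases} \tag{5}$$
In particular, $v=O(\varepsilon+\omega)$ on every $K_w\subset U$.

**Step 3: optional stopping.** By Step 1, $v(X_{t\wedge H\wedge T_U})$ is a bounded martingale, and $T_U<\infty$ almost surely. The walk stops in $\partial U$ if $H\ge T_U$, and in some $K_w\subset U$ otherwise. So (5) gives
$$v(0)=E_0[v(X_{H\wedge T_U})]=P_0[H\ge T_U]+O(\varepsilon+\omega).$$
Comparing with (5) at $x=0$ proves the lemma. $\square$

**Proof of Theorem 2.** Let $U^-$ be the union of the cells contained in $D_L$, and $U^+$ the union of the cells that meet $D_L$. Both contain $Q$, and
$$D_{L-N}\subset U^-\subset D_L\subset U^+\subset D_{L+N}.$$
The probability $P_0[H\ge T_L]$ lies between $P_0[H\ge T_{U^+}]$ and $P_0[H\ge T_{U^-}]$. By Lemma 3, it suffices to show for $U=U^\pm$ that $\omega=O(\varepsilon)$ and $f(0)=E_0[e^{-\lambda T_L}]+O(\varepsilon)$.

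Let $V,V'$ be any two sets that contain $D_{L-2N}$ and are contained in $D_{L+2N}$. At time $T_{L-2N}$ some coordinate of $X$ has absolute value at least $L-2N$. By the strong Markov property and (F3), for every $x$,
$$\begin{aligned}\big|E_x[e^{-\lambda T_V}]-E_x[e^{-\lambda T_{V'}}]\big|&\le\lambda E_x[T_{L+2N}-T_{L-2N}]\\&\le\lambda d\big((L+2N)^2-(L-2N)^2\big)=8d\varepsilon .\end{aligned}$$
Taking $V=U$ and $V'=D_L$ gives the estimate for $f(0)$. Taking $V=U$ and $V'=U-y$ with $|y|<N$ gives $|f(x)-f(x+y)|\le8d\varepsilon$, so $\omega\le8d\varepsilon$. $\square$

**Proof of Theorem 1.** Replace $x$ by the point congruent to it modulo $N$ for which $Q=(x+[-N/2,N/2)^d)\cap\mathbb Z^d$ contains $0$. For large $N$ we have $N\ge4R$ and $L\ge2N$, so Theorem 2 applies to $x+K$ with $\eta=1/4$.

Since $\operatorname{Cap}(x+K)=\operatorname{Cap}(K)\le\#B_R$, the error term is $O_{R,A}(N^{1-d/2})$. The set $x+K$ is disjoint from $B_{g(N)}$, so (F2) gives
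$$P_0[H_{x+K}=\infty]=1-O_R\big(g(N)^{2-d}\big).$$
Finally, $\lambda L^2\to A\operatorname{Cap}(K)$, so (F4) gives $E_0[e^{-\lambda T_L}]\to\mathbb E[e^{-dA\sigma\operatorname{Cap}(K)}]$. This convergence does not involve $x$, and there are only finitely many $K\subset B_R$. Hence all errors are uniform. $\square$

## 4. Two complements

Neither result in this section is needed for Theorem 1.

### A rate of convergence

**Corollary 4.** *The error in Theorem 1 is*
$$O_{d,R,A}\big(g(N)^{2-d}+N^{1-d/2}+|L^2N^{-d}-A|\big).$$

*Proof.* We replace (F4) by Skorokhod's embedding. Let $W$ be standard Brownian motion in $\mathbb R^d$, and fix a coordinate $i$. Set $\tau_0=0$, and let $\tau_n$ be the first time after $\tau_{n-1}$ at which $W^i$ has moved by $\pm1$. Let $\xi_1,\xi_2,\dots$ be independent exponential variables of mean $d$, independent of $W$. Let $X^i$ start at $0$ and jump to $W^i_{\tau_n}$ at time $\xi_1+\dots+\xi_n$. Doing this independently for each $i$ produces $X$ with law $P_0$.

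Let $\nu$ be the number of jumps that $X^i$ needs to reach $\pm L$, so that $\mathbb E\nu=L^2$. The exit time of $X^i$ from $(-L,L)$, minus $d$ times that of $W^i$, equals
$$\sum_{n=1}^{\nu}\big(\xi_n-d(\tau_n-\tau_{n-1})\big).$$
The summands are i.i.d., centred and of finite variance. By Wald's second identity, the sum has second moment $O(L^2)$.

Let $\sigma_L$ be the exit time of $W$ from $(-L,L)^d$, which has the law of $L^2\sigma$. Taking the minimum over coordinates gives $\mathbb E|T_L-d\sigma_L|=O(L)$. Therefore
$$E_0[e^{-\lambda T_L}]=\mathbb E[e^{-d\lambda L^2\sigma}]+O(\lambda L).$$
Since $\mathbb E\sigma\le1$, replacing $\lambda L^2$ by $A\operatorname{Cap}(K)$ costs at most $d\operatorname{Cap}(K)|L^2N^{-d}-A|$. The other errors were bounded in the proof of Theorem 1. $\square$

### Several sets and general domains

Let $\Omega\subset\mathbb R^d$ be a bounded open set containing $0$. Assume the exterior cone condition: each boundary point is the vertex of an open truncated circular cone disjoint from $\Omega$. Let $\sigma_\Omega$ be the Brownian exit time from $\Omega$.

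**Theorem 5.** *Let $L^2\sim AN^d$. Fix finite, possibly empty, sets $F_0,\dots,F_r\subset\mathbb Z^d$. Let $x_0=0$, and let $x_1,\dots,x_r\in\mathbb Z^d$ depend on $N$ in such a way that $\operatorname{dist}(x_i-x_j,N\mathbb Z^d)\to\infty$ for $0\le i<j\le r$. Put $K=\bigcup_{i=0}^r(x_i+F_i)$ and $\kappa=\sum_{i=0}^r\operatorname{Cap}(F_i)$. Then*
$$P_0\big[H_{K+N\mathbb Z^d}\ge T_{L\Omega\cap\mathbb Z^d}\big]\longrightarrow P_0[H_{F_0}=\infty]\;\mathbb E\big[e^{-dA\kappa\sigma_\Omega}\big].$$

Thus the local pictures at $x_0,\dots,x_r$ converge jointly to interlacements that are conditionally independent given their common level $dA\sigma_\Omega$. At $x_0$, the trace of one independent walk from the origin is added.

*Proof.* We choose the cells as in [13]. In each coordinate, the residues of $x_0,\dots,x_r$ modulo $N$ leave a gap of length at least $N/(r+1)$. Place the cell walls in the middle of these gaps. Let $Q$ be the cell containing $0$, and replace each $x_i$ by its representative in $Q$. Then (1) holds for large $N$ with $\eta=1/(3r+3)$.

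For $y\in x_i+F_i$, (F2) gives
$$0\le e_{x_i+F_i}(y)-e_K(y)\le\sum_{j\ne i}h_{x_j+F_j}(y)\longrightarrow0.$$
Hence $\operatorname{Cap}(K)\to\kappa$. Likewise, $0\le h_K(0)-h_{F_0}(0)\le\sum_{j\ge1}h_{x_j+F_j}(0)\to0$.

Let $U^-$ be the union of the cells contained in $L\Omega$, and $U^+$ the union of the cells that meet $L\Omega$. For large $N$, Lemma 3 applies to $U=U^\pm$ with $L$ replaced by a fixed multiple of $L$, and $\varepsilon\to0$. As before, it suffices to show for both choices of $U$ that $\omega\to0$ and $f(0)\to\Phi(0)$, where
$$\Phi(p)=\mathbb E_p\big[e^{-dA\kappa\sigma_\Omega}\big]$$
for Brownian motion started at $p$. We claim that, along any subsequence,
$$y_N/L\to p\in\overline\Omega\quad\Longrightarrow\quad f(y_N)\to\Phi(p). \tag{6}$$

By (F4) and Skorokhod's representation theorem, we can couple the walks started at $y_N$ with a Brownian motion $W$ started at $p$ so that $X_{dL^2t}/L\to W_t$ locally uniformly, almost surely. Recall that $N/L\to0$.

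If $t<\sigma_\Omega$, then $W[0,t]$ is a compact subset of $\Omega$, so $T_U>dL^2t$ for large $N$. Conversely, by the cone condition, the strong Markov property and Blumenthal's zero–one law, there are almost surely times $t>\sigma_\Omega$ arbitrarily close to $\sigma_\Omega$ with $W_t\notin\overline\Omega$. For each such $t$ we have $T_U\le dL^2t$ for large $N$. Hence $T_U/(dL^2)\to\sigma_\Omega$ almost surely. Since $\lambda L^2\to A\kappa$, bounded convergence proves (6).

Taking $y_N=0$ gives $f(0)\to\Phi(0)$. Now choose $y_N,y_N'$ in a common cell of $U$ with $|f(y_N)-f(y_N')|=\omega$. Every subsequence has a further subsequence along which $y_N/L$ and $y_N'/L$ converge to the same point of $\overline\Omega$. So (6) gives $\omega\to0$. $\square$
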